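\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\DD{\mathbb{D}}
\def\calO{\mathcal{O}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\fp{\frac{1}{p}}
\def\Gcon{\Gamma_{\mathrm{con}}}
\def\Gancon{\Gamma_{\mathrm{an},\mathrm{con}}}
\def\Oan{\Omega_{\mathrm{an}}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bz{\mathbf{z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Semistability and purity of $F$-crystals\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kedlaya showed that an overconvergent $F$-crystal over $k((t))$ is semistable exactly when it becomes constant over the Robba ring. We prove this in any number of variables, for any boundary divisor and any Frobenius lift, without a connection. We then prove a purity theorem which needs no overconvergence: over a regular base, an $F$-crystal given only at the generic point is semistable as soon as it is semistable at each point of codimension one.
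\end{abstract}

\section{Introduction}

A basic question about a crystal in characteristic $p$ is whether it extends across the boundary of the space on which it is given. In one variable, Kedlaya \cite[Theorem~4.1]{K1} found an analytic answer. For the Frobenius $t \mapsto t^p$, an $F$-crystal over the ring $\Gcon$ of overconvergent Laurent series is semistable, meaning that it comes from the power series ring $\Omega$, if and only if it becomes constant over the Robba ring $\Gancon$. No connection enters into this statement. When a connection is present, constancy can always be achieved by a finite extension, by the theorem of Andr\'e, Kedlaya and Mebkhout \cite{A, K2, M}.

In several variables the known criteria are more restrictive. Kedlaya \cite[Theorem~6.4.5]{K4} proved that an isocrystal which is overconvergent along a normal crossings divisor has a logarithmic extension with nilpotent residues if and only if its monodromy is unipotent. Shiho \cite{S1} allowed more general exponents, and Liu \cite{L} recently treated varieties over $k((t))$. Shiho \cite{S2} also showed that overconvergent $F$-isocrystals extend across closed subsets of codimension two. All of these results concern modules with connection, and all start from an object that is already defined and overconvergent on an open subvariety.

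In this paper we dispense with these hypotheses, in two steps. First (Theorem~\ref{thm:main}), Kedlaya's equivalence holds over $k[[t_1,\dots,t_d]]$ for every $d$, every boundary divisor however singular, and every Frobenius lift. Second (Theorem~\ref{thm:purity}), over any regular base with a finite $p$-basis, an $F$-crystal at the generic point is semistable if and only if it is semistable over the completed local ring at each point of codimension one. Here the crystal need not be overconvergent, nor even defined on an open subset. For unit-root crystals this is Zariski--Nagata purity, so regularity cannot be omitted. As far as we know, the second theorem is new even for crystals with connection on a curve.

Among the consequences are a criterion for logarithmic extension of $F$-isocrystals with no overconvergence hypothesis, and the fact that a $p$-divisible group over the function field of a smooth variety spreads out if it has good reduction in codimension one. We do not treat potential semistability in several variables, and in particular we do not recover Shiho's purity theorem for non-unipotent monodromy.

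The matrix factorizations of \cite{K1} are specific to one variable, and we do not use them. Instead we construct sections of the extension by iterating operators that are inverse to Frobenius. The model for this is Colmez's module $D^\natural$ \cite{C}, together with its counterpart in commutative algebra, Blickle's test module \cite{B}. The main outside input is the finiteness theorem of Blickle and B\"ockle \cite{BB}. We also borrow from de~Jong \cite{dJ2} the idea of isolating the largest slope, and from \cite{K1} the definition of the extension as an intersection. Our version of Dwork's trick follows the one-variable version in \cite[Proposition~4.3]{K3}.

\section{Coefficient rings}

This section sets up the rings over which crystals will be considered. The names are chosen so that for $\Omega = \calO[[t]]$ and $f = t$ they agree with those of \cite{K1}.

\subsection{Regular lifts}

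Let $k$ be a perfect field of characteristic $p$, and let $\calO$ be a finite totally ramified extension of $W(k)$. Fix an automorphism $\sigma$ of $\calO$ lifting Frobenius and a uniformizer $\pi$ with $\pi^\sigma = \pi$. (If $k$ is algebraically closed, such a $\pi$ exists for every $\sigma$.) Put $E = \calO[\fp]$, and normalize the valuation $v$ by $v(\pi) = 1$.

A \emph{regular lift} is a $\pi$-adically complete, $\pi$-torsion-free $\calO$-algebra $\Omega$, such that $R = \Omega/\pi\Omega$ is a regular noetherian domain with a finite $p$-basis, together with an extension of $\sigma$ to an endomorphism of $\Omega$ lifting the $p$-th power map of $R$. For example, $R$ may be $k[[t_1,\dots,t_d]]$ or a domain \'etale over $k[t_1,\dots,t_d]$. The ring $\Omega$ is a noetherian domain.

Lift a $p$-basis to $t_1,\dots,t_d \in \Omega$. Every $x \in \Omega$ is uniquely of the form $\sum_\alpha t^\alpha x_\alpha^\sigma$, where $\alpha$ runs over $\{0,\dots,p-1\}^d$. In particular $\sigma$ is finite flat. Let $\kappa(x) = x_{(p-1,\dots,p-1)}$, and let $\lambda(x)$ be $p^{-d}$ times the trace of $x$ along $\sigma$. Then
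\[
\kappa(x^\sigma y) = x\kappa(y), \qquad \lambda(x^\sigma y) = x\lambda(y), \qquad \lambda(1) = 1.
\]
The pairing $(x,y) \mapsto \kappa(xy)$ is perfect modulo $\pi$, hence perfect. So there are $a_\alpha \in \Omega$ with
\begin{equation}\label{eq:dual}
x = \sum_\alpha t^\alpha \kappa(a_\alpha x)^\sigma \qquad \text{for all } x.
\end{equation}

Let $\Gamma$ be the completion of the local ring $\Omega_{(\pi)}$. It is a regular lift of the fraction field of $R$, with the same $p$-basis.

A \emph{place} of $\Omega$ is a $\sigma$-equivariant map of regular lifts $\Omega \to \Omega_i$ with the following properties: $R_i = \Omega_i/\pi\Omega_i$ is a discrete valuation ring with $p$-basis $t_1,\dots,t_d$, the map $R \to R_i$ is injective, and the maximal ideal of $R_i$ contracts to a prime of height one. We call this prime the \emph{center} of the place, and write $\Gamma_i$ for the ring $\Gamma$ attached to $\Omega_i$. For each height one prime $\gp$ of $R$, the completed local ring $\Omega_\gp$ of $\Omega$ at the preimage of $\gp$ is a place with center $\gp$. A family of places is \emph{covering} if every height one prime is the center of at least one member.

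\begin{lemma}\label{lem:inter}
Let $\{\Omega_i\}$ be a covering family. If $x \in \Gamma$ lies in $\Omega_i + \pi^n\Gamma_i$ for all $i$, then $x \in \Omega + \pi^n\Gamma$. Consequently an element of $\Gamma[\fp]$ which lies in every $\Omega_i[\fp]$ lies in $\Omega[\fp]$.
\end{lemma}
\begin{proof}
For $n \geq 1$, the reduction of $x$ lies in $\bigcap_\gp R_\gp = R$. Subtract a lift, divide by $\pi$, and induct on $n$. The last assertion follows because $\Omega_i[\fp] \cap \Gamma_i = \Omega_i$ and $\Omega$ is complete.
\end{proof}

\subsection{Overconvergent rings}

Fix $f \in \Omega \setminus \pi\Omega$. Let $\Gcon$ be the ring of those $x \in \Gamma$ for which there is an integer $c \geq 1$ with
\begin{equation}\label{eq:con}
f^{cn}x \in \Omega + \pi^n\Gamma \qquad \text{for all } n \geq 1.
\end{equation}
Note that $\Gcon[\fp] \cap \Gamma = \Gcon$. Let $\Gamma_c$ be the ring of sums $\sum_{n \geq 0} x_n (\pi/f^c)^n$ with $x_n \in \Omega$. Then
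\[
\Gcon = \bigcup_c \Gamma_c[1/f], \qquad \Gcon[\tfrac1p] = \bigcup_c \Gamma_c[\tfrac1p].
\]
The ring $\Gamma_c$ is a quotient of a power series ring over $\Omega$. It is therefore noetherian, and complete with respect to $\pi/f^c$ and to $\pi$. Clearly
\begin{equation}\label{eq:trunc}
f^{cn}\Gamma_c \subseteq \Omega + \pi^n\Gamma_c.
\end{equation}

Since $f^\sigma \equiv f^p \pmod{\pi}$, the ratio $f^\sigma/f^p$ is a unit of $\Gamma_c$ for $c \geq p$. Thus $(\pi/f^c)^\sigma$ is a unit multiple of $\pi/f^{pc}$ in $\Gamma_{pc}$, and every element of $\Gamma_{pc}$ is a power series in $(\pi/f^c)^\sigma$ with coefficients in $\Omega$. It follows that $\Gamma_{pc} = \bigoplus_\alpha t^\alpha\, \Gamma_c^\sigma$. In particular $\kappa$ and $p^d\lambda$ carry $\Gamma_c$ into itself.

\subsection{Analytic rings}\label{sec:an}

In this subsection $k$ is algebraically closed, $\Omega = \calO[[t_1,\dots,t_d]]$, and $f$ is not a unit. Let $\DD$ be the open unit polydisc over $E$, and let $\Oan$ be its ring of rigid analytic functions. Put
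\[
X_c = \{x \in \DD : v(f(x)) < 1/c\}.
\]
The \emph{Robba ring} $\Gancon$ is the direct limit over $c$ of the rings of analytic functions on $X_c$. Elements of $\Gamma_c$ define functions on $X_c$ bounded by $1$.

Extend $\sigma$ to an algebraic closure of $E$. Define a map $\phi$ on the points of $\DD$ by $\phi(x)_i = \sigma^{-1}(t_i^\sigma(x))$, so that $g^\sigma(x) = g(\phi(x))^\sigma$. This map is surjective, and for $y \in \Omega$ we have
\begin{equation}\label{eq:phi}
\min\{v(y(\phi(x))), 1\} = \min\{p\, v(y(x)), 1\}.
\end{equation}
Hence $\phi^{-1}(X_c) = X_{pc}$. So both $\Oan$ and $\Gancon$ are free over their images under $\sigma$ with basis $\{t^\alpha\}$, and $\kappa$ and $\lambda$ extend to them.

Choose $y_1 = f, y_2, \dots, y_d \in \Omega$ reducing to a system of parameters of $R$. Then $\Omega$ is finite free over $\calO[[y_1,\dots,y_d]]$; let $\{b_j\}$ be a basis. A function $g$ on $X_c$ is uniquely of the form $\sum_j b_j g_j$, where $g_j$ is a series in $y_1^{\pm 1}, y_2, \dots, y_d$ converging for $0 < v(y_1) < 1/c$ and $v(y_2),\dots,v(y_d) > 0$. Let $g^-$ be the part of this expansion that involves negative powers of $y_1$. Then $g - g^- \in \Oan$, and $g \in \Oan$ if and only if $g^- = 0$. Elements of $\Gcon$ have unique expansions of the same kind, with coefficients in $\calO$. Thus $\Gcon$ embeds in $\Gancon$, and
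\begin{equation}\label{eq:bdd}
\Gcon[\tfrac1p] \cap \Oan = \Omega[\tfrac1p].
\end{equation}

For positive rational numbers $r < 1/c$ and $s$, let $|g|_{r,s}$ be the supremum of $|g|$ on the affinoid
\[
Y_{r,s} = \{x \in \DD : v(y_1(x)) = r,\ v(y_i(x)) \geq s \text{ for } i \geq 2\}.
\]
For a vector or matrix we take the maximum over the entries.

\begin{lemma}\label{lem:norms}
Let $g$ be a function on $X_c$.
\begin{enumerate}
\item[(a)] The function $\log|g|_{r,s}$ is convex in $(r,s)$ and nonincreasing in $s$.
\item[(b)] If $r < 1/(pc)$ and $s < 1/p$, then $|g^\sigma|_{r,s} = |g|_{pr,ps}$ and $|\lambda(g)|_{pr,ps} \leq |p|^{-d}|g|_{r,s}$.
\item[(c)] For fixed $r$ there is a constant $C$, independent of $g$, such that
\[
|(f^q g)^-|_{r',s} \leq C\, |\pi|^{qr}\, |g|_{r,s} \qquad (q \geq 0,\ r' \leq r,\ s \leq r).
\]
Moreover $|g|_{r,r} = 0$ only if $g = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
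For a series in the $y_i$, the norm $|\cdot|_{r,s}$ is a Gauss norm and (a) is clear. In general, let $T^e + c_1T^{e-1} + \dots + c_e$ be the characteristic polynomial of $g$ over the ring of such series. Its roots at a point are the values of $g$ on the fibre over that point. So $|g|_{r,s} = \max_j |c_j|_{r,s}^{1/j}$, which gives (a).

By (\ref{eq:phi}) we have $\phi^{-1}(Y_{pr,ps}) = Y_{r,s}$. Since the trace is a sum over the fibres of $\phi$, this gives (b).

Let $\Delta \neq 0$ be the discriminant of the basis $\{b_j\}$. Each $\Delta g_j$ is a combination of the traces of the functions $b_l g$ down to the ring of series in the $y_i$, with coefficients in $\calO[[y_1,\dots,y_d]]$. Hence for $s \leq r$,
\[
|g_j|_{r,s} \leq |\Delta|_{r,s}^{-1}\, |g|_{r,s} \leq |\Delta|_{r,r}^{-1}\, |g|_{r,s}.
\]
This reduces (c) to the case of a monomial in the $y_i$, where it is immediate.
\end{proof}

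\section{Crystals and Cartier operators}

We work up to isogeny throughout. Let $\Lambda$ be one of the rings $\Omega$, $\Gamma$, $\Gcon$, $\Oan$, $\Gancon$.

\subsection{Crystals}

An \emph{$F$-crystal} over $\Lambda$ is a finite projective $\Lambda[\fp]$-module $M$ with a $\sigma$-linear endomorphism $F$ whose linearization $\sigma^*M \to M$ is bijective. It is \emph{constant} if it has a basis on which $F$ acts by a matrix over $E$; this is the form in which the condition is used in \cite[\S 4.3]{K1}. An $F$-crystal over $\Gcon$ or $\Gamma$ is \emph{semistable} if it is the base extension of an $F$-crystal over $\Omega$.

Define additive operators $\kappa$ and $\psi$ on $M$ by
\[
\kappa(xF\bv) = \kappa(x)\bv, \qquad \psi(xF\bv) = \lambda(x)\bv \qquad (x \in \Lambda,\ \bv \in M).
\]
They commute with morphisms and with base extension. We have $\psi F = 1$, and by (\ref{eq:dual}),
\begin{equation}\label{eq:dualM}
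\bv = \sum_\alpha t^\alpha F\kappa(a_\alpha \bv).
\end{equation}

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item[(a)] A finitely generated $\Omega[\fp]$-module $N$ with $\sigma^*N \cong N$ is projective. Hence $F$-crystals over $\Omega$ form an abelian category, on which base extension is exact.
\item[(b)] Let $M$ be an $F$-crystal over $\Lambda$, and let $N \subseteq M$ be a finitely generated $\Omega[\fp]$-submodule stable under $F$ and $\kappa$. Then $N$ is an $F$-crystal over $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $I$ be the intersection with $\Omega$ of a Fitting ideal of $N$. The ideals $I$ and $I^\sigma\Omega$ agree after inverting $p$. Both have $\pi$-torsion-free quotient, because $\sigma$ is flat, so they are equal. The image of $I$ in $R$ therefore equals its own square, and is $0$ or $R$. Thus $I$ is $0$ or $\Omega$, and $N$ is projective. Flatness of $\sigma$ lets us apply this to kernels and cokernels.

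(b) The map $\sigma^*N \to N$ is injective because $M = \bigoplus_\alpha t^\alpha F(M)$, and surjective by (\ref{eq:dualM}). Now apply (a).
\end{proof}

The next lemma shows that in one variable our definition of semistability agrees with that of \cite{K1}, which asks for a free lattice stable under $F$.

\begin{lemma}\label{lem:lattice}
Let $N$ be an $F$-crystal over $\Omega$, and let $L$ be a $\Gamma$-lattice in $N \otimes \Gamma$. Then $L \cap N$ is a finitely generated $\Omega$-module which spans $L$. It is locally free outside a closed subset of $\Spec R$ of codimension at least $2$.
\end{lemma}
\begin{proof}
Write $N$ as a summand of a free module. Since $\Omega[\fp] \cap \Gamma = \Omega$, the module $L \cap N$ lies in a finite free $\Omega$-module. Its reduction modulo $\pi$ embeds in $L/\pi L$, so it is torsion-free over $R$, and it has full rank.
\end{proof}

\subsection{Slopes}

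Let $M \neq 0$ be an $F$-crystal over $\Gamma$. Embed $\Gamma$, compatibly with $\sigma$, into $W(\overline{K}) \otimes_{W(k)} \calO$, where $\overline{K}$ is an algebraic closure of the fraction field of $R$. By the Dieudonn\'e--Manin theorem \cite[Theorem~14.6.3]{K5}, $F$-crystals over this ring form a semisimple category, and $M$ acquires a basis on which some power $F^b$ acts diagonally by powers $\pi^{a_j}$. The numbers $a_j/b$ are the \emph{slopes} of $M$. We give $M$ the norm defined by any lattice.

\begin{lemma}\label{lem:slopes}
Let $s_-$ and $s_+$ be the smallest and largest slopes of $M$. Up to factors bounded above and below, the operator norms of $F^m$ and $\kappa^m$ are $|\pi|^{ms_-}$ and $|\pi|^{-ms_+}$.
\end{lemma}
\begin{proof}
Let $A_m$ be the matrix of $F^m$ on a basis $\{\be_j\}$ of the lattice. Comparing with a Dieudonn\'e--Manin basis shows that $|A_m|$ and $|A_m^{-1}|$ have the stated sizes. The norm of $F^m$ is $|A_m|$. We have $\kappa^m(x\be_j) = \sum_i \kappa^m(x(A_m^{-1})_{ij})\be_i$, and $\kappa^m$ maps $\pi^l\Gamma$ onto itself for every $l$. So the norm of $\kappa^m$ is $|A_m^{-1}|$.
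\end{proof}

\section{Semistability and constancy}

Our first main result is the following. Kedlaya's theorem is the case $d = 1$, $f = t$, $t^\sigma = t^p$.

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed, let $\sigma$ be any Frobenius lift on $\Omega = \calO[[t_1,\dots,t_d]]$, and let $f$ be any nonunit of $\Omega$ not divisible by $\pi$. An $F$-crystal over $\Gcon$ is semistable if and only if it becomes constant over $\Gancon$.
\end{theorem}

\subsection{Dwork's trick for an arbitrary Frobenius}

The forward implication is a consequence of the next lemma.

\begin{lemma}\label{lem:dwork}
Every $F$-crystal $N$ over $\Omega$ becomes constant over $\Oan$.
\end{lemma}
\begin{proof}
The map $\phi$ is a contraction of $(\pi\calO)^d$, so it has a fixed point. We move this point to the origin. Then $\sigma$ preserves $J = (t_1,\dots,t_d)$, and $t_i^\sigma \in t_i^p + \pi J$. With $\|x\| = \max_i |x_i|$, this gives
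\[
\|\phi(x)\| \leq \max\{\|x\|^p, |\pi|\,\|x\|\}.
\]
Hence $\|\phi^m(x)\| = O(|\pi|^m)$, uniformly on each closed polydisc in $\DD$.

Put $V = N/JN$. Choose finitely generated lattices $N_0 \subset N$ and $V_0 \subset V$, and an integer $h \geq 0$ with $FN_0 \subseteq \pi^{-h}N_0$ and $F^{-1}V_0 \subseteq \pi^{-h}V_0$. Let $a = 2h+1$. The largest subspace of $N/J^aN$ on which $F$ is bijective maps onto $V$. By semisimplicity, $N/J^aN \to V$ therefore has an $F$-equivariant section. Lift it to an $E$-linear map $\iota_0: V \to N$.

For some $l$, the map $F\iota_0F^{-1} - \iota_0$ carries $V_0$ into $\pi^{-l}J^aN_0$. Setting $\iota_m = F^m\iota_0F^{-m}$, we get
\[
(\iota_{m+1} - \iota_m)(V_0) \subseteq \pi^{-l-2hm}(J^{\sigma^m})^aN_0.
\]
The left side thus has size $O(|\pi|^m)$ on each closed polydisc. So the $\iota_m$ converge to an $F$-equivariant map $\iota: V \otimes \Oan \to N \otimes \Oan$, which is the identity at the origin.

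Since $\Omega$ is factorial, $\det N$ is free, and we may view $\det\iota$ as a function $g \in \Oan$. We have $g(0) \neq 0$, and $g^\sigma$ is a unit multiple of $g$. If $g(x) = 0$, then $g$ vanishes at all the points $\phi^m(x)$, which tend to the origin. This is impossible, so $g$ is a unit.
\end{proof}

\subsection{Growth of a trivialization}

We turn to the converse. Let $M$ be an $F$-crystal of rank $n$ over $\Gcon$ which becomes constant over $\Gancon$. Identify $M \otimes \Gancon$ with $\Gancon^n$ in such a way that $F\bz = D\bz^\sigma$, with $D$ an invertible matrix over $E$. Then $\psi(\bz) = \lambda(D^{-1}\bz)$. The candidate for the descent of $M$ is
\[
M^+ = M \cap \Oan^n.
\]

Choose finitely many generators $\be_j$ of $M$, and let $U$ be the matrix with these columns. Take $c \geq p$ so large that $U$ converges on $X_c$ and
\begin{equation}\label{eq:U}
DU^\sigma = UA, \qquad U = DU^\sigma A'
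\end{equation}
for some matrices $A, A'$ over $\Gamma_c[\fp]$. Fix a positive rational number $r < 1/(pc)$.

The equations (\ref{eq:U}) control $U$ along orbits of $\phi$. For $d > 1$ we also need control when $v(f)$ stays fixed and the other coordinates approach the boundary. Convexity provides it.

\begin{lemma}\label{lem:growth}
There is a constant $C$ such that $|U|_{r,r/p^m} \leq C^{m+1}$ for all $m \geq 0$.
\end{lemma}
\begin{proof}
The function $\Phi(r',s) = \max\{0, \log|U|_{r',s}\}$ is convex, and nonincreasing in $s$. By (\ref{eq:U}) and Lemma~\ref{lem:norms}(b), there is a constant $h$ with
\[
|\Phi(pr',ps) - \Phi(r',s)| \leq h \qquad (r', s \leq r).
\]
In particular $\Phi(r/p^j, r/p^j) \leq \Phi(r,r) + hj$.

Let $0 < \delta < s \leq r$, and put $\mu = (r-\delta)/(pr-\delta) \leq 1/p$. The point
\[
\mu\,(pr,\ p(s-\delta)) + (1-\mu)(\delta,\delta)
\]
has first coordinate $r$ and second coordinate at most $s$. Therefore
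\[
\Phi(r,s) \leq \tfrac1p\, \Phi(r, s-\delta) + h + \Phi(\delta,\delta).
\]
Apply this repeatedly, starting from $s = r/p^m$ and using $\delta_j = r/p^{m+j+2}$ at step $j \geq 0$. The sum of the $\delta_j$ is at most $s/2$. So for every $l$,
\[
\Phi(r,s) \leq p^{-l}\Phi(r,s/2) + \sum_{j=0}^{l-1} p^{-j}\bigl(\Phi(r,r) + h(m+j+3)\bigr).
\]
Letting $l \to \infty$ gives $\Phi(r, r/p^m) = O(m+1)$.
\end{proof}

\subsection{Construction of bounded sections}

Frobenius makes a multiple of a high power of $f$ still more divisible by $f$, up to a small error, and $\psi$ undoes Frobenius. Iterating this observation produces elements of $M^+$.

\begin{prop}\label{prop:gen}
The set $M^+$ generates $M$.
\end{prop}
\begin{proof}
Let $L = \sum_j \Gamma_c\be_j$, which is $\pi$-adically complete. By (\ref{eq:U}) there is an integer $\ell \geq 0$ with $F\be_j \in \pi^{-\ell}L$ for all $j$ and $\psi(L) \subseteq \pi^{-\ell}L$. Put $\Psi = \pi^{-\ell}\psi$. Let $B > 2\ell$ be an integer to be chosen later, and set
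\[
\nu_m = B(m+2), \qquad q_m = 2c\nu_m, \qquad S_m = f^{q_m}\sum_j \Omega\be_j.
\]
Then $pq_m \geq q_{m+1} + c\nu_m$. Using $f^\sigma/f^p \in \Gamma_c$ and (\ref{eq:trunc}), we find
\[
\pi^\ell F(S_m) \subseteq f^{pq_m}L \subseteq S_{m+1} + \pi^{\nu_m}L.
\]
Apply $\Psi$, noting that $\Psi\pi^\ell F = 1$ and $\Psi(L) \subseteq \pi^{-2\ell}L$. We see that for any $\bw_0 \in S_0$ we can successively choose $\bw_m \in S_m$ with
\[
\bw_m - \Psi(\bw_{m+1}) \in \pi^{\nu_m - 2\ell}L.
\]
Put $\bz_m = \Psi^m(\bw_m)$. Then $\bz_m - \bz_{m+1}$ lies in $\pi^{\nu_m - 2\ell(m+1)}L \subseteq \pi^{m+2}L$. So the $\bz_m$ converge to some $\bz \in \bw_0 + \pi L$.

We claim that $\bz \in M^+$ if $B$ is large. Below, $C_1$ and $C_2$ denote constants independent of $m$ and of $B$. The vector $\bw_m$ is $f^{q_m}U$ times a vector over $\Omega$. By Lemmas~\ref{lem:norms}(c) and~\ref{lem:growth},
\[
|\bw_m^-|_{r/p^m,\,r/p^m} \leq C_1^{m+1}|\pi|^{q_m r}.
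\]
The operator $\Psi$ preserves $\Oan^n$, so $\bz_m^- = (\Psi^m(\bw_m^-))^-$. Applying Lemma~\ref{lem:norms}(b) $m$ times and then Lemma~\ref{lem:norms}(c) with $q = 0$, we obtain
\[
|\bz_m^-|_{r,r} \leq C_2^{m+1}|\pi|^{2crB(m+2)}.
\]
For $B$ large this tends to $0$. Since $L$ is bounded for $|\cdot|_{r,r}$, we also have $\bz_m^- \to \bz^-$ in this norm. Thus $\bz^- = 0$, as claimed.

Taking $\bw_0 = f^{q_0}\be_j$ for each $j$, we obtain elements of $M^+$ which are expressed in terms of the $\be_j$ by a matrix $f^{q_0} + \pi H$, with $H$ over $\Gamma_c$. The matrix $1 + \pi f^{-q_0}H$ is invertible over $\Gamma_{q_0}$, so these elements generate $M$.
\end{proof}

The rest of Theorem~\ref{thm:main} follows by duality. The dual $M^\vee$ is constant in the dual basis, so $(M^\vee)^+$ generates $M^\vee$. Choose $n$ elements of $(M^\vee)^+$ that are linearly independent over $\Gcon$. By (\ref{eq:bdd}), pairing with them embeds $M^+$ into $\Omega[\fp]^n$. So $M^+$ is finitely generated of rank at most $n$. It is stable under $F$ and $\kappa$, hence is an $F$-crystal over $\Omega$ by Lemma~\ref{lem:proj}. Finally $M^+ \otimes \Gcon \to M$ is a surjection from a projective module of rank at most $n$ onto one of rank $n$, so it is an isomorphism. This proves Theorem~\ref{thm:main}.

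\section{Semistability in codimension one}

Now let $\Omega$ be any regular lift, and fix a covering family of places $\{\Omega_i\}$. A \emph{system} is an $F$-crystal $M$ over $\Gamma$ together with, for each $i$, an $F$-crystal $N_i$ over $\Omega_i$ and an isomorphism $N_i \otimes \Gamma_i \cong M \otimes \Gamma_i$. We impose no uniformity in $i$. Our second main result is the following.

\begin{theorem}\label{thm:purity}
Base extension is an equivalence from the category of $F$-crystals over $\Omega$ to the category of systems. In particular, an $F$-crystal over $\Gamma$ is semistable if and only if its base extension to $\Gamma_\gp$ is semistable for every height one prime $\gp$ of $R$.
\end{theorem}

We usually denote a system by $M$ alone, and its rank and slopes are those of $M$. By Lemma~\ref{lem:proj}, systems form an abelian category. It has tensor products, duals and a unit object $\one$. A system of rank $0$ is zero, so every system has finite length. Put
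\[
M^+ = \{\bv \in M : \bv \in N_i \text{ for all } i\}.
\]
This is an $\Omega[\fp]$-module stable under $F$ and $\kappa$, and it is left exact in $M$.

Call a system \emph{global} if it comes from an $F$-crystal $N$ over $\Omega$. In that case $M^+ = N$, by Lemma~\ref{lem:inter} and the projectivity of $N$. Applied to internal Hom, this shows that the functor of the theorem is fully faithful. It also follows that a surjection of global systems induces a surjection on the modules $M^+$. What remains is to prove that every system is global.

\subsection{Finiteness for Cartier modules}

We use the following theorem of Blickle and B\"ockle \cite[\S 2.2 and Main Theorem]{BB}, whose first part is due to Gabber. Let $R$ be a noetherian ring of characteristic $p$ with finite Frobenius, and let $T$ be a finitely generated $R$-module. Let $\theta$ be an additive endomorphism of $T$ with $\theta(x^{p^b}\bv) = x\theta(\bv)$, where $b \geq 1$. Then the images $\theta^m(T)$ stabilize. Moreover, in any descending chain of $\theta$-stable submodules, $\theta$ is nilpotent on all but finitely many of the successive quotients.

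\begin{lemma}\label{lem:dcc}
Let $T$ be a finitely generated $\Omega/\pi^n\Omega$-module, with an additive endomorphism $\theta$ satisfying $\theta(x^{\sigma^b}\bv) = x\theta(\bv)$.
\begin{enumerate}
\item[(a)] The submodules $\theta^m(T)$ stabilize. We denote their eventual value by $\underline{T}$.
\item[(b)] The submodules $T'$ with $\theta(T') = T'$ satisfy the descending chain condition.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We induct on $n$. For large $a$, the module $T_1 = \theta^a(T)$ satisfies $T_1 + \pi T = \theta(T_1) + \pi T$. So $T_1 = \theta(T_1) + T_2$ with $T_2 = T_1 \cap \pi T$, which is killed by $\pi^{n-1}$. For large $m$ we have $\theta^m(T_2) = \theta^{m+1}(T_2)$, whence $\theta^m(T_1) = \theta^{m+1}(T_1)$.

(b) A descending chain of such submodules induces a chain in each $\pi^jT/\pi^{j+1}T$. Applying the quoted theorem to these $n$ chains, we see that $\theta$ is nilpotent on almost all successive quotients of the original chain. It is also surjective on them, so they vanish.
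\end{proof}

\subsection{Sections of the largest slope}

\begin{prop}\label{prop:top}
Let $\epsilon: M \to M''$ be a surjection of nonzero systems with the same largest slope. Then $\epsilon(M^+) \neq 0$.
\end{prop}
\begin{proof}
Write the largest slope as $a/b$ with $b \geq 1$, and put $\theta = \pi^a\kappa^b$. By Lemma~\ref{lem:slopes}, the norms of the powers of $\theta$ are bounded above and below, both on $M$ and on $M''$. The sum of the images of a lattice under these powers is a $\theta$-stable $\Gamma$-lattice $L \subset M$. On the lattice $L'' = \epsilon(L)$, the operator $\theta$ is not nilpotent modulo $\pi$.

Call an $\Omega$-submodule $T \subseteq L/\pi^nL$ \emph{full} if it is $\theta$-stable and every element of $L/\pi^nL$ has a multiple in $T$ by some element of $\Omega \setminus \pi\Omega$. The intersection of two full submodules is full.

There is a finitely generated full submodule. Indeed, let $S$ be the $\Omega$-span of a basis of $L/\pi^nL$. Then $\theta(S)$ is finitely generated, so $\theta(S) \subseteq g^{-1}S$ for some $g \in \Omega \setminus \pi\Omega$. Replacing $g$ by $g^{p^{n-1}}$, we may assume $g^{\sigma^b} \equiv g^{p^b} \pmod{\pi^n}$. Then
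\[
\theta(g^{-2}S) \subseteq \theta(g^{-p^b}S) = g^{-1}\theta(S) \subseteq g^{-2}S,
\]
so $g^{-2}S$ is full.

As $T$ runs over the finitely generated full submodules, the modules $\underline{T}$ form a downward directed family. By Lemma~\ref{lem:dcc} it has a least member $\tau_n$, and $\tau_n$ is contained in every full submodule.

Reduction maps $\tau_{n+1}$ onto $\tau_n$. To see this, write $\tau_{n+1} = \underline{T}$ and $\tau_n = \underline{T'}$. After intersecting $T$ with the preimage of $T'$, we may assume that the image of $T$ lies in $T'$. This image is full, so its stable part is $\tau_n$. But its stable part is also the image of $\underline{T}$. Hence $\tau = \varprojlim \tau_n \subseteq L$ maps onto $\tau_1$.

Next, $\epsilon(\tau) \neq 0$. Write $\tau_1 = \theta^m(T)$ with $T$ full and $m \geq 1$. Every element of $L/\pi L$ has the form $g^{-p^{bm}}\bv$ with $\bv \in T$ and $g \in R$ nonzero, and $\theta^m$ carries this element to $g^{-1}\theta^m(\bv)$. So if $\tau_1$ mapped to zero in $L''/\pi L''$, then $\theta^m$ would vanish on $L''/\pi L''$, which is not the case.

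It remains to show that $\tau \subseteq N_i$ for each $i$. Put $\widehat{L} = L \otimes \Gamma_i$ and $L_i = N_i \cap \widehat{L}$. Both are $\theta$-stable. Let $T_{i,n} \subseteq L/\pi^nL$ consist of the classes of those $\bv \in L$ which lie in $L_i + \pi^n\widehat{L}$. Let $g \in \Omega$ lift a nonzero element of the center of $\Omega_i$. Since $R_i$ is a discrete valuation ring, $\Omega_i[1/g]$ is dense in $\Gamma_i$, and so $N_i[1/g]$ is dense in $M \otimes \Gamma_i$. Thus for each $\bv \in L$ there are $j \geq 0$ and $\bw \in N_i$ with $g^j\bv - \bw \in \pi^n\widehat{L}$, and necessarily $\bw \in L_i$. Therefore $T_{i,n}$ is full and contains $\tau_n$.

As this holds for all $n$, the module $\tau$ lies in the closure of $N_i$. But $N_i$ is closed in $M \otimes \Gamma_i$, because it is finite projective and $\Omega_i[\fp]$ is closed in $\Gamma_i[\fp]$.
\end{proof}

The spans of $M^+$ in $M$ and in the $N_i$ are finitely generated and stable under $F$ and $\kappa$. By Lemma~\ref{lem:proj} they form a subsystem of $M$, which we call the subsystem \emph{spanned} by $M^+$.

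\begin{lemma}\label{lem:span}
A system $M$ is global if and only if $M^+$ spans $M$. Simple systems are global, and so are subobjects and quotients of global systems.
\end{lemma}
\begin{proof}
Suppose first that $M$ is simple of rank $n$. By Proposition~\ref{prop:top} with $M'' = M$, the module $M^+$ is nonzero, so it spans $M$. Likewise $(M^\vee)^+$ contains a basis of $M^\vee$. Pairing with this basis embeds $M^+$ in $(\one^+)^n = \Omega[\fp]^n$.

By left exactness, it follows for every system $M$ that $M^+$ is finitely generated, of rank at most that of $M$. By Lemma~\ref{lem:proj}, it is an $F$-crystal over $\Omega$. If it spans $M$, then the system it defines maps onto $M$, and this map is an isomorphism by comparison of ranks. The converse is clear. Simple systems and quotients of global systems are spanned by their modules $M^+$, and the assertion about subobjects follows by duality.
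\end{proof}

\subsection{Extensions}

\begin{lemma}\label{lem:ext}
Let $0 \to Q \to P \stackrel{\epsilon}{\to} \one \to 0$ be an exact sequence of systems with $Q$ global. Then $P$ is global.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:span}, $P$ is global if and only if $P^+$ contains an element with image $1$. We induct on the rank of $Q$; the case $Q = 0$ is trivial. There are three other cases.

Suppose that all slopes of $Q$ are positive. By Lemma~\ref{lem:slopes}, $F$ is topologically nilpotent on $Q$ and on each $Q \otimes \Gamma_i$. Choose $\bv \in P$ with $\epsilon(\bv) = 1$. Since $F\bv - \bv \in Q$, the sequence $F^m\bv$ converges to some $\bw \in P$ with $\epsilon(\bw) = 1$. For each $i$, choose $\bv_i$ in the component $N_i$ of $P$ with $\epsilon(\bv_i) = 1$. Then $F^m(\bv - \bv_i) \to 0$, so $\bw = \lim F^m\bv_i \in N_i$. Thus $\bw \in P^+$.

Suppose that $Q$ is simple and has a slope $\leq 0$. In the dual sequence
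\[
0 \to \one \to P^\vee \to Q^\vee \to 0,
\]
the systems $P^\vee$ and $Q^\vee$ have the same largest slope. By Proposition~\ref{prop:top}, the subsystem spanned by $(P^\vee)^+$ has nonzero image in the simple system $Q^\vee$. It also contains $\one$, so it is all of $P^\vee$. Hence $P^\vee$ is global, and so is $P$.

Finally, suppose that $Q$ has a nonzero proper subsystem $Q_1$. Both $Q_1$ and $Q/Q_1$ are global, and $P/Q_1$ is global by induction. Choose $\bv \in (P/Q_1)^+$ with $\epsilon(\bv) = 1$, and lift $F\bv - \bv \in (Q/Q_1)^+$ to $\bw \in Q^+$. The map $\bz \mapsto \bz - \epsilon(\bz)\bw$ is an automorphism of each module making up $P$. Composing $F$ with it gives a new Frobenius
\[
F'\bz = F\bz - \epsilon(\bz)^\sigma\bw,
\]
and so a new system $P'$. It is again an extension of $\one$ by $Q$, and $P'^+ = P^+$. In $P'/Q_1$ we have $F'\bv = \bv$, so $\bv$ spans a copy of $\one$. Its preimage in $P'$ is an extension of $\one$ by $Q_1$, which is global by induction. This supplies an element of $P'^+ = P^+$ with image $1$.
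\end{proof}

To finish the proof of Theorem~\ref{thm:purity}, we induct on the length. By Lemma~\ref{lem:span}, it suffices to treat an extension $0 \to M' \to M \to M'' \to 0$ with $M'$ and $M''$ global. Let $P \subseteq \Hom(M'',M)$ be the preimage of the subsystem $\one \subseteq \Hom(M'',M'')$ spanned by the identity. It is an extension of $\one$ by $\Hom(M'',M')$, so it is global by Lemma~\ref{lem:ext}. An element of $P^+$ with image $1$ is a linear section of $M \to M''$ which carries $M''^+$ into $M^+$. Hence $M^+$ spans $M$, and $M$ is global. This proves Theorem~\ref{thm:purity}.

\subsection{Consequences}

Since places may be repeated, the theorem includes de~Jong's full faithfulness theorem \cite{dJ2}, in the form without connection found in \cite{K3}. Indeed, let $N$ be an $F$-crystal over $\Omega$, and let $g$ be an automorphism of $N \otimes \Gamma$. Use each $\Omega_\gp$ twice, once with $N \otimes \Omega_\gp$ and once with $g(N) \otimes \Omega_\gp$. The theorem shows that $N \cap g(N)$ is an $F$-crystal of full rank, so $g(N) = N$. Applying this to unipotent automorphisms of $N_1 \oplus N_2$ shows that base extension from $\Omega$ to $\Gamma$ is fully faithful.

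Together, our two theorems give a global criterion which involves only finitely many closed points.

\begin{cor}\label{cor:points}
Let $k$ be algebraically closed, let $\Omega$ be a regular lift of a domain $R$ \'etale over $k[t_1,\dots,t_d]$, and let $f \in \Omega \setminus \pi\Omega$. An $F$-crystal $M$ over $\Gcon$ is semistable if and only if each irreducible component of the divisor $f = 0$ in $\Spec R$ contains a closed point $x$ such that $M$ becomes constant over the Robba ring of $(\widehat{\Omega}_x, f)$.
\end{cor}
\begin{proof}
Necessity follows from Lemma~\ref{lem:dwork}. For sufficiency, we choose one place $\Omega_i$ for each height one prime $\gp$. If $f \notin \gp$, take $\Omega_i = \Omega_\gp$, which contains $\Gcon$. If $f \in \gp$, let $x$ be the given point on the corresponding component, and take $\Omega_i = (\widehat{\Omega}_x)_\gq$ for a height one prime $\gq$ of $\widehat{R}_x$ over $\gp$.

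Let $\Gamma_{i,\mathrm{con}}$ be the overconvergent ring of $(\Omega_i,f)$. In both cases $M \otimes \Gamma_{i,\mathrm{con}}$ descends to an $F$-crystal $N_i$ over $\Omega_i$; in the second case this is by Theorem~\ref{thm:main}. Theorem~\ref{thm:purity} gives an $F$-crystal $N$ over $\Omega$ and an isomorphism $N \otimes \Gamma \cong M \otimes \Gamma$. This isomorphism and its inverse are defined over every $\Gamma_{i,\mathrm{con}}[\fp]$. An element of $\Gamma$ lying in every $\Gamma_{i,\mathrm{con}}$ satisfies (\ref{eq:con}) at all places with a single $c$, because $f$ is a unit at all but finitely many of them. By Lemma~\ref{lem:inter} it lies in $\Gcon$. So the isomorphism is defined over $\Gcon[\fp]$.
\end{proof}

For the last two corollaries, let $Y$ be a smooth connected variety over the perfect field $k$, with function field $K$. As usual, an $F$-isocrystal over $K$, or over a completed local ring of $Y$, is described on a lift by an $F$-crystal with a compatible integrable connection. Convergent log-$F$-isocrystals on $Y$ have the same local description, with a logarithmic connection \cite[\S 7]{K6}.

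\begin{cor}\label{cor:log}
Let $Z$ be a strict normal crossings divisor on $Y$, possibly empty. An $F$-isocrystal over $K$ extends to a convergent log-$F$-isocrystal on $(Y,Z)$ if and only if it extends over $\widehat{\calO}_{Y,\eta}$ for each point $\eta$ of codimension one, with a logarithmic pole allowed when $\eta \in Z$.
\end{cor}
\begin{proof}
Necessity is clear. For sufficiency, work on an affine open subset with \'etale coordinates $t_1,\dots,t_d$ in which $Z$ is given by $t_1 \cdots t_e = 0$. Use the lift with $t_j^\sigma = t_j^p$. The local extensions $N_\gp$ form a system $M$, so $M^+$ is an $F$-crystal over $\Omega$ extending $M$. The derivations $t_j\partial/\partial t_j$ for $j \leq e$ and $\partial/\partial t_j$ for $j > e$ act on $M$ and preserve every $N_\gp$. They therefore preserve $M^+$, which is the required extension. These extensions glue by the full faithfulness noted above.
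\end{proof}

\begin{cor}\label{cor:bt}
Let $G$ be a $p$-divisible group over $K$ which has good reduction over $\widehat{\calO}_{Y,\eta}$ for each point $\eta$ of codimension one. Then the Dieudonn\'e isocrystal of $G$ extends to $Y$, and $G$ extends to an open subset of $Y$ whose complement has codimension at least $2$. In particular, if $Y$ is a curve, then $G$ extends to $Y$.
\end{cor}
\begin{proof}
Take $\calO = W(k)$. The first assertion is Corollary~\ref{cor:log} with $Z$ empty. In the notation of its proof, let $L \subset M$ be the Dieudonn\'e module of $G$ over $\Gamma$. The module $L \cap M^+$ inherits $F$, $V$ and the topologically quasi-nilpotent connection. By Lemma~\ref{lem:lattice}, it is a Dieudonn\'e crystal outside a closed subset of codimension at least $2$, and it restricts to $L$.

By \cite[Main Theorem~1]{dJ1}, the Dieudonn\'e functor from $p$-divisible groups to Dieudonn\'e crystals is an equivalence over smooth $k$-varieties and over $K$. So we obtain local extensions of $G$. They glue because homomorphisms of $p$-divisible groups over $K$ extend over a normal base \cite{dJ2}.
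\end{proof}

We close by noting that without a connection, semistability over $\Gcon$ is strictly stronger than semistability over $\Gamma$. For $\Omega = W(k)[[t]]$ with $t^\sigma = t^p$ and $f = t$, let
\[
F\be_1 = p\be_1, \qquad F\be_2 = \be_2 + t^{-1}\be_1.
\]
This crystal is constant over $\Gamma$, since $F$ fixes $\be_2 + \sum_{m \geq 0} p^m t^{-p^m}\be_1$. By full faithfulness, any model over $\Omega$ contains this vector, which is not overconvergent. So the crystal is not semistable over $\Gcon$, and the condition on the Robba ring in Corollary~\ref{cor:points} cannot be replaced by one over the fields $\Gamma_\gp[\fp]$.

\end{document}
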